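\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\B}[1]{\dot B^{#1}}
\newcommand{\hb}[2]{\tilde B_{2,1}^{#1,#2}}
\newcommand{\dk}{\triangle_k}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\ve}{\mathbf e}
\newcommand{\vf}{\mathbf f}
\newcommand{\vg}{\mathbf g}
\newcommand{\vF}{\mathbf F}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}

\title{A Short Proof of Global Existence for Compressible\\
Navier--Stokes--Poisson Equations in Three and Higher Dimensions}
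\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Hao and Li on global
existence and uniqueness for the compressible Navier--Stokes--Poisson system in
hybrid Besov spaces. Estimating the electric field and the velocity at the same
regularity makes the linear estimates triangular, so that low and high
frequencies need not be separated. The solution is then given by the
contraction principle.
\end{abstract}

\section{Introduction}

We study the initial value problem
\begin{equation}\label{nsp}
\left\{\begin{aligned}
&\rho_t+\dive(\rho\vu)=0,\\
&(\rho\vu)_t+\dive(\rho\vu\otimes\vu)+\nabla P(\rho)
   =\rho\nabla\phi+\mu\Delta\vu+(\mu+\lambda)\nabla\dive\vu,\\
&\Delta\phi=\rho-\bar\rho,\\
&(\rho,\vu)(0)=(\rho_0,\vu_0)
\end{aligned}\right.
\end{equation}
on $\R^+\times\R^N$, $N\gs3$. It describes a viscous electron fluid with density
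$\rho$, velocity $\vu$ and electrostatic potential $\phi$, moving through ions of
constant density $\bar\rho>0$. The pressure is $P(\rho)=\frac12\rho^2$, and the
viscosities $\mu,\lambda$ are constant.

Global classical solutions near $(\bar\rho,0)$ and their decay rates were obtained
by Li, Matsumura and Zhang \cite{LMZ}. Hao and Li \cite{HL} constructed global
solutions of critical regularity by adapting the method of Danchin \cite{D00} for
the compressible Navier--Stokes equations. Zheng \cite{Z} passed to the $L^p$
framework. Chikami and Danchin \cite{CD} proved an $L^p$ theorem which includes
$N=2$ and asks for half a derivative less than \cite{HL} at low frequencies; see
also \cite[Theorem 1.1]{SX}. A different route to well-posedness, through
Lagrangian coordinates, is taken in \cite{D14} and, for \eqref{nsp}, in \cite{CO}.

The global theory rests on cutting the frequency space in two. At low frequencies
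one studies the coupled constant coefficient system. At high frequencies one keeps
the convection and uses either a second energy functional \cite{D00,HL} or the
effective velocity of Hoff and Haspot \cite{Ho,Ha}. In the latter case the cut is
placed high enough to absorb the lower order coupling terms. This is the scheme of
\cite{Ha}, it is followed for \eqref{nsp} in \cite{SX}, and it persists in recent
work on the system without field \cite{CG}.

Our aim is to prove the theorem of \cite{HL} without such a cut. Throughout,
\[
n:=N/2,\qquad \B{s}:=\dot B^s_{2,1}(\R^N),\qquad
\hb{s}{t}:=\B{s}\cap\B{t}\quad(s\ls t).
\]

\begin{thm}[Hao--Li]\label{main}
Let $N\gs3$, $\mu>0$ and $2\mu+N\lambda\gs0$. There are $\alpha,M>0$, depending
only on $N,\mu,\lambda,\bar\rho$, with the following property. If
$\rho_0-\bar\rho\in\hb{n-\frac52}{n}$, $\vu_0\in\hb{n-\frac32}{n-1}$ and
\[
I:=\norm{\rho_0-\bar\rho}_{\hb{n-\frac52}{n}}
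+\norm{\vu_0}_{\hb{n-\frac32}{n-1}}\ls\alpha,
\]
then \eqref{nsp} has exactly one global solution with $(\rho-\bar\rho,\vu,\phi)$ in
\begin{align*}
E:={}&\C\big(\R^+;\hb{n-\frac52}{n}\times(\hb{n-\frac32}{n-1})^N
        \times\hb{n-\frac12}{n+2}\big)\\
&\cap L^1\big(\R^+;\hb{n-\frac12}{n}\times(\hb{n+\frac12}{n+1})^N
        \times\hb{n+\frac32}{n+2}\big),
\end{align*}
and $\norm{(\rho-\bar\rho,\vu,\phi)}_E\ls MI$.
\end{thm}

Here is the idea, for $\bar\rho=1$. Put $a=\rho-1$, $\ve=\nabla\phi$,
$\nu=2\mu+\lambda$, and let $\vw=\vu-\ve/\nu$ be the effective velocity. The term
$\dive(a\vu)$ loses a derivative in the equation for $a$. In the equation for
$\ve$ it becomes a projection of $a\vu$, which is a harmless source if $\ve$ is
measured in the same space as $\vu$. At high frequencies this norm is two
derivatives too weak for the density. Nevertheless, it already yields the full
parabolic gain for $\vw$, uniformly over all frequencies (Lemma \ref{const}). The
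density then solves a damped transport equation whose source $\dive\vw$ has been
estimated, and this restores the two derivatives. No linear term has to be absorbed.

The effective velocity is due to \cite{Ho,Ha}, and an unknown equivalent to $\ve$
is used in \cite{HL,CD}. The quadratic form in Lemma \ref{const} is a variant of
those in \cite{D00}. Contracting in a weak norm on a ball of a strong norm goes
back to Kato \cite{K}, and estimating differences with one derivative less is
standard for compressible flows \cite[Chapter 10]{BCD}. What we have not seen
elsewhere is the triangular order of the estimates just described. With it, the
proof needs no hybrid product laws, composition theorem, local existence theory,
Ascoli argument or change of coordinates. From Littlewood--Paley theory we take
only Bernstein's inequality and the basic properties listed in Section \ref{s2}.

Section \ref{s2} proves the two bilinear estimates that we use. In Section
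\ref{s3} we rewrite the system and state the linear result, which is proved in
Section \ref{s4}. Theorem \ref{main} is deduced in Section \ref{s5}.

\section{Littlewood--Paley decomposition and Besov spaces}\label{s2}

Fix a real radial $\varphi\in\C_0^\infty(\R^N)$, supported in
$\{\frac12\ls|\xi|\ls2\}$, with $\sum_{k\in\Z}\varphi(2^{-k}\xi)=1$ for $\xi\ne0$.
We write $\norm{\cdot}$ and $(\cdot,\cdot)$ for the norm and scalar product of
$L^2(\R^N)$, and
\[
f_k=\dk f=\varphi(2^{-k}D)f,\qquad |f|_s=\sum_{k\in\Z}2^{ks}\norm{f_k}.
\]
For $s\ls n$, $\B{s}$ is the Banach space of tempered distributions with
$|f|_s<\infty$ and $f=\sum_kf_k$. For $s>n$ we use $|\cdot|_s$ only as an additional
norm on elements of such a space. The norm of $|f(t)|_s$ in $L^p(0,T)$ is denoted by
$\norm{f}_{L^p_T\B{s}}$. Bernstein's inequality reads
$\norm{f_k}_{L^\infty}\ls C2^{kn}\norm{f_k}$ and
$\norm{\dk f}\ls C2^{kn}\norm{f}_{L^1}$. Moreover (see \cite[Chapters 1--2]{BCD}),
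\begin{gather*}
\B{n}\hookrightarrow L^\infty,\qquad
\B{n-1}\hookrightarrow\dot H^{n-1}\hookrightarrow L^N,\qquad
|\nabla f|_s\approx|f|_{s+1},\\
|f|_s\ls|f|_{s_1}^{1-\tau}|f|_{s_2}^{\tau}\quad
\text{for } s=(1-\tau)s_1+\tau s_2,\ 0\ls\tau\ls1 .
\end{gather*}
The constants $c,C>0$ never depend on $k$, on the time $T$, or on the functions
involved.

The next lemma is classical \cite[Chapter 2]{BCD}. Since our norms are $\ell^1$
sums, it can be checked on one pair of blocks at a time. All factors to which we
apply it lie in $\B{n-1}$ or $\B{n}$. Their dyadic series therefore converge in
$L^N$ or $L^\infty$, and products have their pointwise meaning.

\begin{lem}\label{bil}
{\rm(i)} If $s,t\ls n$ and $s+t>0$, then
\begin{equation}\label{prod}
|fg|_{s+t-n}\ls C|f|_s|g|_t .
\end{equation}
{\rm(ii)} Let $0<s\ls n$, $a\in\B{s}\cap\B{n}$ and $\vv\in\B{n}\cap\B{n+1}$. There
are $R_k\gs0$ such that
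\begin{equation}\label{comm}
|(\dk\dive(a\vv),a_k)|\ls R_k\norm{a_k},\qquad
\sum_k2^{ks}R_k\ls C|\vv|_{n+1}|a|_s .
\end{equation}
\end{lem}

\begin{proof}
(i) It suffices to show $|f_ig_j|_{s+t-n}\ls C2^{is+jt}\norm{f_i}\norm{g_j}$, and by
symmetry we may assume $i\ls j$. If $i\ls j-3$, only blocks with $|k-j|\ls3$ occur in
$f_ig_j$. We have $\norm{f_ig_j}\ls C2^{in}\norm{f_i}\norm{g_j}$, and
$2^{j(s+t-n)+in}\ls2^{is+jt}$ because $s\ls n$. If $j-3<i\ls j$, only $k\ls j+3$
occur. We have $\norm{\dk(f_ig_j)}\ls C2^{kn}\norm{f_i}\norm{g_j}$, and
$\sum_{k\ls j+3}2^{k(s+t)}\ls C2^{is+jt}$ because $s+t>0$.

(ii) Write
$\dk\dive(a\vv)=\vv\cdot\nabla a_k+\dk(a\dive\vv)+[\dk,\vv\cdot\nabla]a$.
After an integration by parts in the first term, we can take
\[
R_k=\tfrac12\norm{\dive\vv}_{L^\infty}\norm{a_k}+\norm{\dk(a\dive\vv)}
+\norm{[\dk,\vv\cdot\nabla]a}.
\]
The first two terms satisfy \eqref{comm} by $\B{n}\hookrightarrow L^\infty$ and (i).
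For the third it suffices to show
\[
\sum_k2^{ks}\norm{[\dk,\vv_i\cdot\nabla]a_j}\ls C2^{i(n+1)+js}\norm{\vv_i}\norm{a_j}.
\]
If $i>j-3$, each of the two terms of the commutator contributes at most
$C|\vv_i|_n|\nabla a_j|_s\ls C2^{in+j+js}\norm{\vv_i}\norm{a_j}$, which is enough.
If $i\ls j-3$, only $|k-j|\ls3$ occur. As $\dk$ is the convolution with
$2^{kN}\check\varphi(2^k\cdot)$, the mean value theorem and Young's inequality give
\[
\norm{[\dk,\vv_i\cdot\nabla]a_j}
\ls C2^{-k}\norm{\nabla\vv_i}_{L^\infty}\norm{\nabla a_j}
\ls C2^{i(n+1)}\norm{\vv_i}\norm{a_j}.\qedhere
\]
\end{proof}

By \eqref{prod}, $\B{n}$ is an algebra which acts on $\B{n-1}$. Let
$\kappa(b)=b/(1+b)$. The geometric series and the identity
$\kappa(b)-\kappa(b')=(1-\kappa(b))(1-\kappa(b'))(b-b')$ give a constant $\eta_1>0$
such that, whenever $|b|_n,|b'|_n\ls\eta_1$,
\begin{equation}\label{kappa}
\norm{b}_{L^\infty}\ls\tfrac12,\qquad |\kappa(b)|_n\ls2|b|_n,\qquad
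|\kappa(b)-\kappa(b')|_{n-1}\ls C|b-b'|_{n-1}.
\end{equation}

\section{Reformulation of the system}\label{s3}

The substitution
$(\rho,\vu,\phi)(t,x)=(\bar\rho\rho^*,\sqrt{\bar\rho}\,\vu^*,\bar\rho\phi^*)
(\sqrt{\bar\rho}\,t,x)$ replaces $\bar\rho$ by $1$ and multiplies both viscosities
by $\bar\rho^{-3/2}$. We therefore assume $\bar\rho=1$. Set
\[
a=\rho-1,\qquad \A=\mu\Delta+(\mu+\lambda)\nabla\dive,\qquad \nu=2\mu+\lambda,
\]
and note that $\nu\gs2\mu(1-1/N)>0$. Then \eqref{nsp} becomes $\phi=\Delta^{-1}a$ and
\begin{equation}\label{nl}
\left\{\begin{aligned}
&a_t+\dive(a\vu)+\dive\vu=0,\\
&\vu_t-\A\vu+\nabla a-\nabla\Delta^{-1}a=G(a,\vu)
   :=-\vu\cdot\nabla\vu-\kappa(a)\A\vu .
\end{aligned}\right.
\end{equation}

We work with one scale of spaces $D^s$, $X^s_T$, defined by the norms
\begin{align*}
\norm{(a,\vu)}_{D^s}&=|a|_{s-1}+|a|_{s+1}+|\vu|_s,\\
\norm{(a,\vu)}_{X^s_T}&=\operatorname*{ess\,sup}_{0<t<T}\norm{(a,\vu)(t)}_{D^s}
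+\int_0^T\big(|a|_{s+1}+|\vu|_{s+2}\big)\,dt .
\end{align*}
Put $I_s=\norm{(a_0,\vu_0)}_{D^s}$. Since $|\Delta^{-1}a|_{s+2}\approx|a|_s$,
interpolation shows that
\begin{equation}\label{equiv}
I\approx I_{n-\frac32}+I_{n-1},\qquad
\norm{(a,\vu,\Delta^{-1}a)}_E\approx
\norm{(a,\vu)}_{X^{n-3/2}_\infty}+\norm{(a,\vu)}_{X^{n-1}_\infty}.
\end{equation}

Systems \eqref{nsp} and \eqref{nl} are equivalent for $(a,\vu)\in X^{n-1}_T$ with
$T<\infty$ and $|a|\ls\frac12$. Indeed, $\nabla\rho,\nabla\phi\in L^\infty_TL^N$,
$\vu\in L^2_TL^\infty$, $\nabla\vu\in L^2_TL^N$ and $\A\vu\in L^1_TL^N$. Hence the
equations give $\rho_t\in L^2_TL^N$ and put $(\rho\vu)_t$, respectively $\vu_t$, in
$L^1_TL^N$. This justifies the Leibniz rule used to pass from one form to the other.

For $T<\infty$, the space $X^{n-1}_T$ embeds in each of
\[
\mathcal H_T=L^2(0,T;\dot H^{n-1})^{1+N},\qquad
Y_T=L^\infty_T\B{n-1}\times(L^1_T\B{n})^N,
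\]
and \emph{its closed balls are closed in both}. Indeed, a sequence converging in
either space has a subsequence along which, for almost every $t$, each dyadic block
converges in $L^2$. Fatou's lemma then applies to the sums over $k$ and the
integrals in $t$.

The linear model for \eqref{nl} is
\begin{equation}\label{lin}
\left\{\begin{aligned}
&a_t+\dive(a\vv)+\dive\vu=\dive\vf,\\
&\vu_t-\A\vu+\nabla a-\nabla\Delta^{-1}a=\vg,\\
&(a,\vu)(0)=(a_0,\vu_0).
\end{aligned}\right.
\end{equation}

\begin{prop}\label{linear}
There are $\eta_0>0$ and $C_0\gs1$, depending only on $N,\mu,\lambda$, such that
the following holds. Let $T<\infty$, $(a_0,\vu_0)\in D^{n-1}$,
$\vf,\vg\in L^1_T\B{n-1}$ and
\[
\norm{\vv}_{L^\infty_T\B{n-1}}+\norm{\vv}_{L^1_T\B{n+1}}\ls\eta_0 .
\]
{\rm(i)} For $s\in\{n-2,\,n-\frac32,\,n-1\}$, every solution $(a,\vu)\in X^{n-1}_T$
of \eqref{lin} satisfies
\begin{equation}\label{est}
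\norm{(a,\vu)}_{X^s_T}\ls C_0\big(I_s+\norm{\vf}_{L^1_T\B{s}}
+\norm{\vf}_{L^1_T\B{s+2}}+\norm{\vg}_{L^1_T\B{s}}\big).
\end{equation}
If the right-hand side is finite, then $(a,\vu)\in\C([0,T];D^s)$.

\noindent{\rm(ii)} If $\vf=0$, then \eqref{lin} has exactly one solution in
$X^{n-1}_T$.
\end{prop}

\section{Estimates for the linear model}\label{s4}

We now prove Proposition \ref{linear}. Let $Q=\nabla\Delta^{-1}\dive$ be the
orthogonal projection onto gradients, and put
\[
\ve=\nabla\Delta^{-1}a,\qquad \vw=\vu-\nu^{-1}\ve .
\]
Then $Q\ve=\ve$, $\dive\ve=a$, $\nabla a=\Delta\ve=\nu^{-1}\A\ve$ and
$|\ve|_s\approx|a|_{s-1}$. Applying $\nabla\Delta^{-1}$ to the first equation of
\eqref{lin}, we find
\begin{equation}\label{eu}
\ve_t+Q\vu=Q\vF,\qquad \vu_t-\A\vu+\Delta\ve-\ve=\vg,
\end{equation}
with $\vF=\vf-a\vv$.

\subsection{The smoothing effect for the effective velocity}

\begin{lem}\label{const}
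Let $k\in\Z$, and let $\ve_k=Q\ve_k$ and $\vu_k$ in $\C([0,T];L^2)$ solve \eqref{eu}
with sources $\vF_k,\vg_k\in L^1_TL^2$. Assume that all four have spectrum in
$\{2^{k-1}\ls|\xi|\ls2^{k+1}\}$. Then $\vw_k=\vu_k-\nu^{-1}\ve_k$ satisfies
\begin{gather*}
\norm{(\ve_k,\vu_k)}_{L^\infty_TL^2}+4^k\norm{\vw_k}_{L^1_TL^2}\ls CS_k,\\
\text{where}\quad S_k=\norm{(\ve_k,\vu_k)(0)}+\norm{(\vF_k,\vg_k)}_{L^1_TL^2}.
\end{gather*}
\end{lem}

\begin{proof}
Consider first \eqref{eu} without sources at a fixed frequency $\xi\ne0$. Set
$r=|\xi|^2$ and $\theta=r/(1+r)$. The component of $\hat\vu$ orthogonal to $\xi$
decays like $e^{-\mu rt}\ls e^{-\mu\theta t}$. Let $p,q$ be the components of
$\hat\ve,\hat\vu$ along $\xi$, and let $z=p-\nu\theta q$. Then
\[
p'=-q,\qquad q'=(1+r)p-\nu rq=(1+r)z,\qquad z'=-q-\nu rz .
\]
Since $(1-\theta)(1+r)=1$, the form $H=|p|^2+|z|^2+2(1-\theta)|q|^2$ satisfies
\[
\tfrac12H'=-\nu\theta|q|^2-\nu r|z|^2\ls-\nu\theta(|q|^2+|z|^2).
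\]
From $p=z+\nu\theta q$ and $q=\nu^{-1}(p-z)+(1-\theta)q$ we see that
$H\approx|p|^2+|q|^2\approx|q|^2+|z|^2$, uniformly in $\xi$. Thus the solution
operator of \eqref{eu} has norm at most $Ce^{-c\theta t}$ at frequency $\xi$.

On our annulus, $\theta\approx\theta_k:=4^k/(1+4^k)$. The formulas of Plancherel
and Duhamel give
\begin{equation}\label{rough}
\norm{(\ve_k,\vu_k)}_{L^\infty_TL^2}+\theta_k\norm{(\ve_k,\vu_k)}_{L^1_TL^2}\ls CS_k .
\end{equation}
Next, $\A\vu-\Delta\ve=\A\vw$, so that
\[
\partial_t\vw_k-\A\vw_k=\ve_k+\nu^{-1}Q\vu_k+\vg_k-\nu^{-1}Q\vF_k .
\]
On the annulus, $e^{t\A}$ has norm at most $e^{-c4^kt}$. Duhamel's formula therefore
bounds $4^k\norm{\vw_k}_{L^1_TL^2}$ by $CS_k+C\norm{(\ve_k,\vu_k)}_{L^1_TL^2}$. The
same bound holds for $\norm{\vw_k}_{L^1_TL^2}$ by the definition of $\vw_k$. Adding
the two and using \eqref{rough}, we get
\[
(1+4^k)\norm{\vw_k}_{L^1_TL^2}\ls CS_k/\theta_k .
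\]
As $(1+4^k)\theta_k=4^k$, the lemma follows.
\end{proof}

Now let $(a,\vu)$ and $s$ be as in Proposition \ref{linear}(i). By the equations,
the blocks $a_k,\ve_k,\vu_k$ are absolutely continuous in time with values in $L^2$.
Denote the bracket in \eqref{est} by $S$; we may assume $S<\infty$. Put
\[
Z=\norm{a}_{L^\infty_T\B{s+1}}+\norm{a}_{L^1_T\B{s+1}} .
\]
This is finite, because $T<\infty$, $n-1\ls s+1\ls n$ and
$a\in L^\infty_T(\B{n-2}\cap\B{n})$. Since $s+n\gs N-2>0$, \eqref{prod} gives
$|a\vv|_s\ls C|a|_{s+1}|\vv|_{n-1}$, and so $\norm{a\vv}_{L^1_T\B{s}}\ls C\eta_0Z$.
Multiplying the estimate of Lemma \ref{const} by $2^{ks}$ and summing, we obtain
\begin{equation}\label{step1}
\sum_k2^{ks}\norm{(\ve_k,\vu_k)}_{L^\infty_TL^2}+\norm{\vw}_{L^1_T\B{s+2}}
\ls C(S+\eta_0Z).
\end{equation}

\subsection{The damping effect for the density}

Since $\dive\vu=\dive\vw+\nu^{-1}a$, the first equation of \eqref{lin} reads
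\[
a_t+\dive(a\vv)+\nu^{-1}a=\dive(\vf-\vw).
\]
Apply $\dk$ and take the scalar product with $a_k$. With $R_k$ given by
\eqref{comm} for the index $s+1$,
\[
\frac12\frac{d}{dt}\norm{a_k}^2+\nu^{-1}\norm{a_k}^2
\ls\big(R_k+C2^k\norm{\vf_k-\vw_k}\big)\norm{a_k}.
\]
Divide by $(\norm{a_k}^2+\varepsilon)^{1/2}$, integrate in time and let
$\varepsilon\to0$. Multiplying by $2^{k(s+1)}$ and summing gives
\begin{equation}\label{step2}
\begin{aligned}
&\sum_k2^{k(s+1)}\norm{a_k}_{L^\infty_TL^2}+\norm{a}_{L^1_T\B{s+1}}\\
&\qquad\ls C\big(|a_0|_{s+1}+\eta_0Z+\norm{\vf-\vw}_{L^1_T\B{s+2}}\big)
\ls C(S+\eta_0Z),
\end{aligned}
\end{equation}
where the last inequality is \eqref{step1}. The left-hand side is at least $Z$.
For $\eta_0$ small it follows that $Z\ls CS$, so the left-hand sides of
\eqref{step1} and \eqref{step2} are at most $CS$. Together with
$|a|_{s-1}\approx|\ve|_s$ and $|\vu|_{s+2}\ls|\vw|_{s+2}+C|a|_{s+1}$, this proves
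\eqref{est}.

In \eqref{step1} and \eqref{step2} the supremum in time is taken before the sum over
$k$. Hence $\sum_k(a_k,\vu_k)$ is a uniformly convergent series in $\C([0,T];D^s)$.
This completes the proof of (i).

\subsection{Solvability}

Uniqueness in (ii) follows from (i). For existence we use Friedrichs' truncation.
Let $J_m$ be the Fourier multiplier by the indicator function of
$\{1/m\ls|\xi|\ls m\}$. In \eqref{lin}, replace $a\vv$, $\vg$ and the data by their
images under $J_m$. Since $\vv\in L^1_TL^\infty$, the result is a linear ordinary
differential equation in $J_mL^2$ with coefficients integrable in time. It has a
solution $(a^m,\vu^m)\in\C([0,T];J_mL^2)\subset X^{n-1}_T$.

The projection $J_m$ commutes with $\dk$, increases none of our norms, and drops
out of $(J_m\dk\dive(a^m\vv),a^m_k)$. The proof of (i) thus applies unchanged, and
the sequence lies in a fixed ball of $X^{n-1}_T$. This ball is convex and closed in
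the Hilbert space $\mathcal H_T$, so a subsequence converges weakly in
$\mathcal H_T$ to an element $(a,\vu)$ of the ball.

The sequences $\nabla\Delta^{-1}a^m$ and, by \eqref{prod}, $a^m\vv$ are bounded in
$L^2(0,T;\dot H^{n-1})$. Their weak limits are $\nabla\Delta^{-1}a$ and $a\vv$: for
the first, test with functions whose spectrum avoids the origin, and for the second,
use $a^m\rightharpoonup a$ in $L^2_TL^N$ and $\vv\in L^\infty_TL^N$. The $J_m$ are
self-adjoint and tend strongly to the identity on $L^2(0,T;\dot H^{n-1})$, so
$J_m(a^m\vv)\rightharpoonup a\vv$ as well. The truncated data and source converge in
$D^{n-1}$ and $L^1_T\B{n-1}$. Hence $(a,\vu)$ solves \eqref{lin} in the weak sense,
including the initial condition. Proposition \ref{linear} is proved.\qed

\section{Global existence and uniqueness}\label{s5}

We now prove Theorem \ref{main}. Let $\eta\ls\min(\eta_0,\eta_1)$ be a small
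constant, fixed below in terms of $N,\mu,\lambda$. By \eqref{equiv}, we can choose
$\alpha$ so that
\begin{equation}\label{small}
C_0I_{n-1}\ls\eta/4 .
\end{equation}
For $T<\infty$, let $K_T$ be the closed ball of radius $\eta$ about $0$ in
$X^{n-1}_T$, with the distance of $Y_T$. By Section \ref{s3}, it is a complete metric
space.

\subsection{Uniform bounds}

Let $(b,\vv)\in K_T$ and $s\in\{n-\frac32,n-1\}$. By \eqref{prod} and \eqref{kappa},
\[
|G(b,\vv)|_s\ls C\big(|\vv|_{n-1}|\nabla\vv|_{s+1}+|b|_n|\A\vv|_s\big)
\ls C\eta|\vv|_{s+2}.
\]
We may therefore define $\Phi(b,\vv)\in X^{n-1}_T$ as the solution of \eqref{lin}
with $\vf=0$ and $\vg=G(b,\vv)$. For $\eta$ small, \eqref{est} gives
\begin{equation}\label{self}
\norm{\Phi(b,\vv)}_{X^s_T}\ls C_0I_s+\tfrac12\norm{\vv}_{L^1_T\B{s+2}} .
\end{equation}
The right-hand side is finite for both values of $s$, because $T<\infty$ and
$|\vv|_{n+1/2}\ls|\vv|_{n-1}+|\vv|_{n+1}$. Taking $s=n-1$ and using \eqref{small}, we
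see that $\Phi$ maps $K_T$ into itself. Its fixed points are exactly the solutions
of \eqref{nl} in $K_T$ with the given data.

\subsection{Contraction}

Let $(a,\vu)=\Phi(b,\vv)$ and $(a',\vu')=\Phi(b',\vv')$, and write $\delta a=a-a'$,
and so on. Then $(\delta a,\delta\vu)\in X^{n-1}_T$ solves \eqref{lin} with zero
data, convection field $\vv$, and sources
\begin{align*}
\vf&=-a'\delta\vv,\\
\vg&=-\vv\cdot\nabla\delta\vv-\delta\vv\cdot\nabla\vv'-\kappa(b)\A\delta\vv
-\big(\kappa(b)-\kappa(b')\big)\A\vv',
\end{align*}
both of which lie in $L^1_T\B{n-1}$. Since $N\gs3$, we may use \eqref{prod} with the
pairs of indices $(n,n)$, $(n,n-2)$ and $(n-1,n-1)$. With \eqref{kappa}, this gives
\begin{align*}
|\vf|_{n-2}+|\vf|_n&\ls C\big(|a'|_{n-2}+|a'|_n\big)|\delta\vv|_n,\\
|\vg|_{n-2}&\ls C\big(|\vv|_{n-1}+|\vv'|_{n-1}+|b|_n\big)|\delta\vv|_n
+C|\delta b|_{n-1}|\vv'|_{n+1}.
\end{align*}
Integrate in time and apply \eqref{est} with $s=n-2$:
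\[
\norm{(\delta a,\delta\vu)}_{Y_T}\ls\norm{(\delta a,\delta\vu)}_{X^{n-2}_T}
\ls C\eta\,\norm{(\delta b,\delta\vv)}_{Y_T}.
\]
We fix $\eta$ so that also $C\eta\ls\frac12$. Then $\Phi$ is a contraction of $K_T$
for every $T<\infty$.

\subsection{Existence of a solution}

For each $T<\infty$, system \eqref{nl} thus has exactly one solution in $K_T$. These
solutions are restrictions of one another, so they define a global solution
$(a,\vu)$. At the fixed point, the last term of \eqref{self} is finite and can be
absorbed. Letting $T\to\infty$, we obtain
\begin{equation}\label{final}
\norm{(a,\vu)}_{X^s_\infty}\ls2C_0I_s,\qquad s\in\{n-\tfrac32,\,n-1\}.
\end{equation}
By Proposition \ref{linear}(i), $(a,\vu)\in\C(\R^+;D^s)$ for both values of $s$.
Also $|a|\ls\frac12$ by \eqref{kappa}, so $(1+a,\vu,\Delta^{-1}a)$ solves
\eqref{nsp}. By \eqref{equiv} and \eqref{final}, $(a,\vu,\Delta^{-1}a)$ belongs to
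$E$ and has norm at most $MI$.

\subsection{Uniqueness}

Let $(1+a',\vu',\phi')$ be any solution with the same data and
$(a',\vu',\phi')\in E$; no smallness is assumed. Then $\phi'=\Delta^{-1}a'$, since
$\B{n-1/2}$ contains no nonzero harmonic function. The function
$m(T)=\norm{(a',\vu')}_{X^{n-1}_T}$ is continuous, and $m(0+)=I_{n-1}\ls\eta/4$.

If $m(T)\ls\eta$, then $|a'|\ls\frac12$ on $[0,T]$ and $(a',\vu')$ is a solution of
\eqref{nl} in $K_T$. It therefore equals $(a,\vu)$ on $[0,T]$, and $m(T)\ls\eta/2$ by
\eqref{final} and \eqref{small}. So $m$ takes no value in $(\eta/2,\eta]$. By
continuity, $m(T)\ls\eta/2$ for all $T$, and the two solutions coincide on $\R^+$.
Theorem \ref{main} is proved.\qed

\begin{rem}
Only $I_{n-1}$ had to be small; $I_{n-3/2}$ need only be finite. If the index
$s=n-\frac32$ is omitted throughout, the same proof gives a unique global solution
for small data in $(\B{n-2}\cap\B{n})\times\B{n-1}$. For $N\gs3$ and our pressure law,
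this is the case $p=2$ of \cite{CD}. We make no claim about the cases $N=2$ and $p>2$
treated there.
\end{rem}

\end{document}
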